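\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
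\newcommand{\Nb}{\overline{\mathbf{N}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\BB}{\overline{\cD/\Gamma}^*}
\newcommand{\ST}{(\overline{\cD/\Gamma})_\Sigma}

\title[$D_{1,6}$-polarized Enriques surfaces and their analogues]{The KSBA compactification for $D_{1,6}$-polarized Enriques surfaces and their analogues in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schaffler identified the KSBA compactification of the moduli space of $D_{1,6}$-polarized Enriques surfaces with a finite quotient of the secondary toric variety of the $3$-cube. He conjectured that it is the semitoric compactification defined by the $(-1)$-vectors. We prove this conjecture. We also determine the KSBA compactification for the analogous $\ZZ_2^{n-1}$-covers of multilinear hypersurfaces in $(\PP^1)^n$, for every $n\geq3$ and every coefficient $0<\epsilon\leq1$ of the ramification divisor. It is a finite quotient of the toric variety of an explicit fiber polytope, and this is the secondary toric variety of the $n$-cube exactly when $\epsilon>\frac{n-3}{n-1}$. We describe the degenerations, the boundary, and the ample model of the Hodge bundle.
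\end{abstract}

\maketitle

\section{Introduction}

A moduli space of varieties with numerically trivial canonical class can be compactified in two ways. One can use Hodge theory, or one can choose an ample divisor and use Koll\'ar--Shepherd-Barron--Alexeev (KSBA) stable pairs. The two constructions have been compared for abelian varieties \cite{Ale02}, for K3 surfaces \cite{AET23,AE23,AEH24}, and for Enriques surfaces of degree $2$ \cite{AEGS}. In these works the normalized KSBA compactification turns out to be toroidal, or semitoric in the sense of Looijenga \cite{Loo03}. Few KSBA compactifications are known explicitly in all dimensions. The main examples are abelian and toric pairs \cite{Ale02} and hyperplane arrangements \cite{Ale15}.

In this paper we study the following family. Let $n\geq3$, let $Q=[0,1]^n$, and let $G=\Sym(Q)$. Consider a smooth hypersurface
\[
\widetilde S=\Big\{\sum_{m\in\{0,1\}^n}c_m\,\xi_1^{2m_1}\cdots\xi_n^{2m_n}=0\Big\}\subseteq(\PP^1)^n
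\]
and its quotient $S$ by the free involution $\xi\mapsto-\xi$. Squaring the coordinates presents $S$ as a $\ZZ_2^{n-1}$-cover of a hypersurface $B\subseteq(\PP^1)^n$ of multidegree $(1,\dots,1)$. Let $R$ be the ramification divisor. For a rational number $0<\epsilon\leq1$, we write $\Mb_{n,\epsilon}$ for the normalization of the closure of the locus of pairs $(S,\epsilon R)$ in the moduli space of stable pairs.

For $n=3$ the surfaces $S$ are the $D_{1,6}$-polarized Enriques surfaces, whose period space $\cD/\Gamma$ was studied by Oudompheng \cite{Oud}. Schaffler \cite{Sch22} proved that, for $n=3$ and $\epsilon\ll1$, the KSBA compactification is the quotient by $G$ of the toric variety of the secondary polytope of $Q$. Our first result removes both restrictions. To a box $P\subseteq Q$ we attach the projective toric variety $\bZ_P$ of the Minkowski integral
\[
\int_P\Pi_y\,dy,\qquad\Pi_y=\Big\{\mu\in\RR_{\geq0}^{\{0,1\}^n}\ \Big|\ \sum_m\mu_m=1,\ \sum_m\mu_mm=y\Big\}.
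\]
The variety $\bZ_Q$ is the secondary toric variety \cite{BS92}. Put $P_\epsilon=[\frac{1-\epsilon}2,\frac{1+\epsilon}2]^n$.

\begin{theorem}[Theorems~\ref{toric} and \ref{threshold}]\label{intro1}
For all $n\geq3$ and $0<\epsilon\leq1$ we have
\[
\Mb_{n,\epsilon}\cong\bZ_{P_\epsilon}/G.
\]
The resulting birational morphism $\bZ_Q/G\to\Mb_{n,\epsilon}$ is an isomorphism if and only if $\epsilon>\frac{n-3}{n-1}$.
\end{theorem}

Thus $n=3$ is the only case in which the secondary polytope gives the answer for small $\epsilon$. We also prove a version for the hypersurfaces $B$, with independent weights on their $2n$ boundary divisors. It covers all weights for which these pairs are stable.

The argument in \cite{Sch22} removes the corner cuts from a subdivision of the $3$-cube and inspects the remaining cells one at a time. We instead intersect the subdivision with $P$, as Alexeev does with the cut hypersimplex in \cite{Ale15}. Log canonicity then follows in all cases from one identity between logarithmic forms. To identify the moduli space, we compute the degree of the CM line bundle on curves and use its ampleness \cite{PX17}.

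The proof gives equations for the degenerations (Theorem~\ref{replacement}). As in \cite{Sch22}, we call \emph{boundary} the locus where the stable limit of $B$ is reducible.

\begin{theorem}[Theorem~\ref{boundary}]
Let $0<\epsilon\leq1-\frac2n$. The irreducible components of the boundary of $\Mb_{n,\epsilon}$ are
\begin{enumerate}
\item the images of the toric divisors of $\bZ_{P_\epsilon}$ other than the divisors $c_m=0$;
\item one component of dimension $2^k+2^{n-k}-n-2$ for each $1\leq k\leq n/2$.
\end{enumerate}
\end{theorem}

We next turn to Hodge theory. Let $\bY=\PP^{2^n-1}/\!\!/\Gm^n$ be the GIT quotient of the space of coefficients, linearized at the center of $Q$.

\begin{theorem}[Theorem~\ref{hodge} and Proposition~\ref{bbthree}]
Let $\epsilon\ll1$. There is a birational morphism $\Mb_{n,\epsilon}\to\bY/G$, and on one-parameter degenerations the Hodge bundle is the pullback of a fixed ample $\QQ$-line bundle on $\bY/G$. The variety $\bZ_{P_\epsilon}$ is the normalized main component of the fiber product of all projective small modifications of $\bY$. For $n=3$, the quotient $\bY/G\cong\PP(1,2,2,3,4)$ is the Baily--Borel compactification $\BB$.
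\end{theorem}

So $\bY/G$ plays the role of the Baily--Borel compactification in every dimension; see \cite{BFMT} for the general existence of such compactifications.

For $n=3$, let $\ST$ be the semitoric compactification defined by the mirrors of the $(-1)$-vectors. Schaffler constructed a bijection between its boundary strata and those of the KSBA compactification, and conjectured that the two spaces are isomorphic \cite[Theorem~1.4 and the paragraph after it]{Sch22}. We prove that they are.

\begin{theorem}[Theorem~\ref{semitoric}]
For every $0<\epsilon\leq1$, the period map extends to an isomorphism $\Mb_{3,\epsilon}\cong\ST$.
\end{theorem}

The theory of recognizable divisors \cite{AE23,AEH24} shows that many KSBA compactifications are semitoric for some decomposition, which must then be computed in each case. We are not aware of such a computation for this family, and we argue differently. After passing to a subgroup of index $48$ in $\Gamma$, the mirrors split into eight families, each consisting of disjoint hyperplanes. Each family defines a small modification of $\bY$, which we recognize as a variation of GIT.

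Our results concern diagonal equations only. They do not describe the compactification of the full ten-dimensional family of Enriques sextics, whose equations are not multilinear in the $\xi_i^2$. Also, as in \cite{Sch22}, we normalize the closure in the KSBA moduli space, and we do not decide whether this is necessary.

The family is introduced in \S\ref{family}, and \S\ref{prelim} collects what we need on stable pairs and fiber polytopes. In \S\ref{curves} we construct the stable replacement of a one-parameter family, and in \S\ref{stability} we prove that it is stable. The compactification and its boundary are determined in \S\ref{study}. The Hodge bundle is treated in \S\ref{bailyborel} and the semitoric compactification in \S\ref{looijenga}. The ground field is $\CC$.

\section{Multilinear hypersurfaces and their covers}\label{family}

\subsection{The $\ZZ_2^{n-1}$-covers}

\begin{notation}
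Fix $n\geq3$. Let $V=\{0,1\}^n$ be the set of vertices of $Q$, and let $o=(\frac12,\dots,\frac12)$ be its center. On $(\PP^1)^n$ we use affine coordinates $x_i$, and we put $\Delta_i=\{x_i=0\}$ and $\Delta_i'=\{x_i=\infty\}$. For $c\in\Gm^V$, let
\[
f_c=\sum_{m\in V}c_mx^m,\qquad B_c=\{f_c=0\}\subseteq(\PP^1)^n.
\]
The torus $\Gm^{n+1}$ rescales $f_c$ and the $x_i$. The quotient $\bT=\Gm^V/\Gm^{n+1}$ is a torus of dimension $2^n-n-1$, on which $G$ acts. Let $\bU\subseteq\bT$ be the dense open subset where $B_c$ is smooth and transverse to all toric strata. We often omit the subscript $c$.
\end{notation}

For $c\in\bU$, the divisors $D_i=\Delta_i|_B$ and $D_i'=\Delta_i'|_B$ are smooth. They are irreducible because $n\geq3$.

\begin{definition}
For $c\in\bU$, let $\widetilde S=\{f(\xi_1^2,\dots,\xi_n^2)=0\}\subseteq(\PP^1)^n$. Let $\iota(\xi)=-\xi$, and put $S=\widetilde S/\iota$. Then $\pi\colon S\to B$ is the cover obtained by adjoining the functions $\sqrt{x_ix_j}$. We denote its ramification divisor by $R$.
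\end{definition}

The variety $\widetilde S$ is smooth with trivial canonical class, and it is simply connected by the Lefschetz theorem. The involution $\iota$ is free because all $c_m$ are nonzero. It acts on the holomorphic volume form by $(-1)^n$. By the Hurwitz formula,
\begin{equation}\label{hurwitz}
K_S+\epsilon R=\pi^*\Big(K_B+\frac{1+\epsilon}2\sum_i(D_i+D_i')\Big).
\end{equation}

\subsection{Weights and isomorphisms}

Given weights $a_i,b_i\in(0,1]\cap\QQ$, put $D=\sum_i(a_iD_i+b_iD_i')$.

\begin{proposition}\label{generic}
Let $c\in\bU$.
\begin{enumerate}
\item $K_B+D$ is ample if and only if $a_i+b_i>1$ for all $i$.
\item The variety $B$, with its labeled divisors $D_i,D_i'$, determines the point $c\in\bU$.
\item Two points of $\bU$ give isomorphic pairs $(S,R)$ if and only if they lie in the same $G$-orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The class $K_B+D$ is the restriction of the class of multidegree $(a_i+b_i-1)_i$, so the condition is sufficient. Write $f=g+x_ig'$, with $g,g'$ independent of $x_i$. The ample divisors $g=0$ and $g'=0$ in $(\PP^1)^{n-1}$ meet. Hence $B$ contains a line in the $i$-th direction, and the condition is necessary.

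(2) The function $x_i|_B$ has divisor $D_i-D_i'$, which determines it up to a scalar.

(3) The variety $\widetilde S$ is the universal cover of $S$. The preimage of $R$ has the $2n$ components $\xi_i=0$ and $\xi_i=\infty$, and two of these are disjoint exactly when they have the same index. As in (2), we recover the $\xi_i$ up to scalars, inversions, and permutations. The converse is clear.
\end{proof}

From now on we assume $a_i+b_i>1$. We record the weights by the box
\[
P=\prod_{i=1}^n[1-a_i,b_i]\subseteq Q.
\]
Every rational $n$-dimensional box in $Q$ arises in this way. The weights in \eqref{hurwitz} give $P=P_\epsilon$.

\section{Preliminaries: stable pairs and fiber polytopes}\label{prelim}

\subsection{Stable pairs and the CM line bundle}

A projective pair $(X,D)$ is \emph{stable} if it is semi-log canonical and $K_X+D$ is ample. We use the following results.

\begin{enumerate}
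\item[(K1)] Stable pairs with marked divisors and with fixed dimension, coefficients, and volume have a projective coarse moduli space \cite[Chapter~8]{Kol23}.
\item[(K2)] Let $\fB\to C$ be a flat projective morphism from a normal variety to a smooth curve, and let $\fD$ be an effective $\QQ$-divisor. Suppose that $K_{\fB}+\fD$ is $\QQ$-Cartier and relatively ample, and that $(\fB,\fD+\fB_p)$ is log canonical for all $p\in C$. Then $(\fB,\fD)\to C$ is a family of stable pairs \cite[\S2.1]{Kol23}.
\item[(K3)] The normalization of a closed subvariety of the coarse moduli space carries an ample $\QQ$-line bundle $\kappa$, the CM line bundle. Its degree on a family of $d$-dimensional stable pairs over a smooth projective curve $C$ is $(K_{\fB/C}+\fD)^{d+1}$ \cite{PX17}.
\end{enumerate}

\begin{definition}
A splitting of $\Gm^V\to\bT$ gives families over $\bU$ of the pairs $(B,D)$, with all $2n$ divisors marked, and of the pairs $(S,\epsilon R)$. We denote by $\Nb_P$ and $\Mb_{n,\epsilon}$ the normalizations of the closures of the images of $\bU$ in the respective coarse moduli spaces.
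\end{definition}

By Proposition~\ref{generic}, the maps $\bU\to\Nb_P$ and $\bU/G\to\Mb_{n,\epsilon}$ are birational. We will identify their targets with the following standard lemma.

\begin{lemma}\label{rigidity}
Let $X_1\dashrightarrow X_2$ be a birational map of normal projective varieties of dimension $d\geq2$, and let $A_i$ be an ample $\QQ$-line bundle on $X_i$. Suppose that $A_1$ and $A_2$ have equal degrees on every smooth projective curve whose generic point maps into a fixed common dense open subset. Then the map is an isomorphism.
\end{lemma}

\begin{proof}
On a common resolution, let $E$ be the difference of the pullbacks of $A_1$ and $A_2$. Using general complete intersections, we get $E\cdot H_1\cdots H_{d-1}=0$ for all very ample $H_i$. By linearity this holds for all divisors $H_i$. Hence $E\cdot H^{d-1}=E^2\cdot H^{d-2}=0$ for $H$ ample, and $E\equiv0$ by the Hodge index theorem. So the two projections contract the same curves. The closure of the graph is then finite and birational over each $X_i$, and Zariski's Main Theorem applies.
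\end{proof}

\subsection{Fiber polytopes}

Our references are \cite{BS92,KSZ91}. The real cocharacter space of $\bT$ is $N_\RR=\RR^V/\{\text{affine functions}\}$. For $h\in\RR^V$ and $y\in Q$, put
\[
\check h(y)=\min_{\mu\in\Pi_y}\sum_m\mu_mh(m).
\]
This is the lower convex envelope of $h$. It is convex and piecewise affine in $y$, and it is concave and piecewise linear in $h$. The domains of affinity of $\check h$, together with their faces, are the \emph{cells} of the regular subdivision $\cP_h$ of $Q$.

Let $\cF_y$ be the normal fan of $\Pi_y$ in $N_\RR$. Its maximal cones are the domains of linearity of $h\mapsto\check h(y)$. It depends only on which simplices with vertices in $V$ contain $y$, so only finitely many fans occur. For $y$ in the interior of $Q$ its cones are pointed, and we denote its toric variety by $\bZ_y$.

\begin{definition}
For a box $P$, let $\cF_P$ be the common refinement of the fans $\cF_y$ with $y\in P$. Let $\bZ_P\supseteq\bT$ be its toric variety.
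\end{definition}

By concavity in $h$ and continuity in $y$, the function $h\mapsto\int_P\check h$ is linear on a convex cone if and only if $h\mapsto\check h(y)$ is linear on it for all $y\in P$. So $\cF_P$ is the normal fan of $\int_P\Pi_y\,dy$, and $\bZ_P$ is projective.

\begin{lemma}\label{walls}
\begin{enumerate}
\item A point $h$ is interior to a maximal cone of $\cF_y$ if and only if the smallest cell of $\cP_h$ containing $y$ is a simplex.
\item A point $h$ is interior to a maximal cone of $\cF_P$ if and only if every maximal cell of $\cP_h$ that meets the interior of $P$ is a simplex.
\end{enumerate}
\end{lemma}

\begin{proof}
The face of $\Pi_y$ on which $h$ is minimal consists of the expressions of $y$ as a convex combination of the vertices of the smallest cell containing $y$. This face is a point exactly when that cell is a simplex, which proves (1). For (2), note that the maximal cells meeting the interior of $P$ cover $P$, and that each of them has an interior point in $P$. Now apply (1).
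\end{proof}

Let $C$ be a smooth projective curve with function field $K$, and let $c\in(K^*)^V$. For $p\in C$, put $h_p(m)=\ord_p(c_m)$. Let $\Pi\subseteq\RR^V$ be a rational polytope parallel to $\Pi_o$, and put $\psi(h)=\min_{\mu\in\Pi}\langle\mu,h\rangle$. It defines an ample $\QQ$-line bundle on its toric variety. A multiple of this bundle is generated by the monomials $c^{k\mu}$, where $\mu$ runs over the vertices of $\Pi$. Its pullback to $C$ is therefore represented by
\begin{equation}\label{pullback}
-\sum_{p\in C}\psi(h_p)\,p.
\end{equation}

\section{Stable replacement over a curve}\label{curves}

Fix a box $P$. Let $C$, $K$, $c$, and $h_p$ be as above, and assume that $c$ defines a $K$-point of $\bU$. Only finitely many $h_p$ are nonzero. After replacing $C$ by a finite cover that is sufficiently ramified over these points, \emph{we assume that all slopes of all $\check h_p$ are even integers}.

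\subsection{The ambient family}

We apply the construction of toric degenerations in \cite[\S2.8]{Ale02} to the functions $\check h_p|_P$. Define
\[
\fX=\Proj_C\bigoplus_{k\geq0}\ \bigoplus_{u\in kP\cap\ZZ^n}\mathcal O_C\Big(-\sum_p\big\lceil k\check h_p(u/k)\big\rceil\,p\Big)\,x^u.
\]
Let $t$ be a local coordinate at $p$. Near $p$, the family $\fX$ is pulled back from the toric variety over $\mathbb A^1_t$ defined by the polyhedron
\[
P_p^+=\{(y,s)\in P\times\RR\mid s\geq\check h_p(y)\}.
\]
So $\fX$ is normal and projective, with generic fiber $(\PP^1)^n_K$. We keep the names $\Delta_i,\Delta_i'$ for the closures of the boundary divisors. They correspond to the facets
\[
F_i=P\cap\{y_i=1-a_i\},\qquad F_i'=P\cap\{y_i=b_i\}.
\]
Put $\partial=\sum_i(\Delta_i+\Delta_i')$ and $\Delta=\sum_i(a_i\Delta_i+b_i\Delta_i')$.

Let $\Lambda_p$ be the set of affine functions $\ell$ that agree with $\check h_p$ on a maximal cell $Q_\ell$ meeting the interior of $P$. The components of the fiber $\fX_p$ are the toric varieties $X_\ell$ of the polytopes $P\cap Q_\ell$, for $\ell\in\Lambda_p$. The valuation along $X_\ell$ is the monomial valuation with
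\begin{equation}\label{valuation}
\ord_{X_\ell}(t)=1,\qquad\ord_{X_\ell}(x^u)=\ell(0)-\ell(u).
\end{equation}
In particular the fibers are reduced, and $K_{\fX/C}\sim-\partial$. The tautological polarization is the relatively ample $\QQ$-Cartier divisor
\[
A=\sum_i\big((a_i-1)\Delta_i+b_i\Delta_i'\big)-\sum_{p}\sum_{\ell\in\Lambda_p}\ell(0)X_\ell.
\]

\subsection{The family of hypersurfaces}

Let $\fB\subseteq\fX$ be the closure of $B_c$. We have $\ell\leq h_p$ on $V$, with equality exactly on $V\cap Q_\ell$. So \eqref{valuation} gives $\ord_{X_\ell}(f)=\ell(0)$, and
\begin{equation}\label{divf}
\dv(f)=\fB-\sum_i\Delta_i'+\sum_{p,\ell}\ell(0)X_\ell,\qquad\text{that is,}\qquad\fB+\Delta-\partial=A+\dv(f).
\end{equation}
On the open torus of $X_\ell$, the divisor $\fB$ is cut out by
\[
f_\ell=\sum_{m\in V\cap Q_\ell}\bar c_mx^m,\qquad\bar c_m=\big(c_m/t^{h_p(m)}\big)(p).
\]
Let $B_\ell\subseteq X_\ell$ be the closure of this hypersurface.

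\begin{theorem}\label{replacement}
Let $\fB^\nu$ be the normalization of $\fB$, and let $\fD$ be the closure of $D$ in $\fB^\nu$.
\begin{enumerate}
\item $(\fB^\nu,\fD)\to C$ is a family of stable pairs, and $K_{\fB^\nu/C}+\fD\sim_\QQ A|_{\fB^\nu}$.
\item If all weights are smaller than $1$, then $\fB$ is normal, and its fiber over $p$ is the reduced variety $\bigcup_{\ell\in\Lambda_p}B_\ell$.
\item Let $P=P_\epsilon$. Let $\pi\colon\fS\to\fB^\nu$ be the normalization in the function field of $S_c$, and let $\mathfrak R$ be the closure of $R$. Then $(\fS,\epsilon\mathfrak R)\to C$ is a family of stable pairs, and $K_{\fS/C}+\epsilon\mathfrak R=\pi^*(K_{\fB^\nu/C}+\fD)$.
\end{enumerate}
\end{theorem}

\section{Proof of stability}\label{stability}

\subsection{Log canonicity}

Multilinear polynomials are known to define mild singularities; see for instance \cite{BMW}. We need a statement that also involves the toric boundary and the special fiber. Put
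\[
\Omega=d\log x_1\wedge\dots\wedge d\log x_n\wedge d\log t.
\]

\begin{lemma}\label{dlog}
For every $m\in V$, the form $c_mx^m\Omega/f$ has at most a simple pole along every prime divisor on every normal birational model of $\fX$.
\end{lemma}

\begin{proof}
After inverting some of the $x_i$, we may assume that $m=0$. Let $f_j=f(x_1,\dots,x_j,0,\dots,0)$, so that $f_0=c_0$ and $f_n=f$. Put $g_j=x_j/f_j$. Since $f_j$ has degree one in $x_j$,
\[
x_j\frac{\partial\log g_j}{\partial x_j}=1-\frac{f_j-f_{j-1}}{f_j}=\frac{f_{j-1}}{f_j}.
\]
Moreover, $g_j$ does not involve $x_{j+1},\dots,x_n$. The Jacobian matrix is therefore triangular, and
\[
d\log g_1\wedge\dots\wedge d\log g_n\wedge d\log t=\prod_{j=1}^n\frac{f_{j-1}}{f_j}\cdot\Omega=\frac{c_0}f\,\Omega.
\]
A wedge product of logarithmic differentials has at most simple poles.
\end{proof}

\begin{proposition}\label{lc}
The pair $(\fX,\fB+\Delta+\fX_p)$ is log canonical for every $p\in C$.
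\end{proposition}

\begin{proof}
Since $p$ is arbitrary, it suffices to work over a neighborhood of $p$. We choose it so that $t$ is a coordinate vanishing only at $p$, and so that all $c_m/t^{h_p(m)}$ are units. There $\dv(\Omega)=-\partial-\fX_p$, and \eqref{divf} gives
\[
\dv(\Omega/f)+\fB+\Delta+\fX_p=A.
\]
Let $E$ be a prime divisor over $\fX$, and let $v=\ord_E$. The log discrepancy of $E$ is $1+v(\Omega/f)-v(A)$.

For divisible $k$, the sheaf $\mathcal O(kA)$ is generated by the monomials $t^sx^u$ with $(u,s)\in kP_p^+$. The polyhedron $P_p^+$ is contained in the convex hull of the vertical half-lines starting at the points $(m,h_p(m))$. Since $v(t)\geq0$, we obtain
\[
-v(A)=\min_{(y,s)\in P_p^+}\Big(s\,v(t)+\sum_iy_i\,v(x_i)\Big)\geq\min_{m\in V}v(c_mx^m).
\]
So the log discrepancy is at least $\min_m\big(1+v(c_mx^m\Omega/f)\big)$. This is nonnegative by Lemma~\ref{dlog}.
\end{proof}

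\subsection{Proof of Theorem~\ref{replacement}}

(1) By adjunction \cite[\S4.1]{Kol13} and \eqref{divf}, we have
\[
A|_{\fB^\nu}\sim_\QQ K_{\fB^\nu/C}+\Diff(\Delta),
\]
where $\Diff(\Delta)$ is effective. By Proposition~\ref{lc} and adjunction, the pair $(\fB^\nu,\Diff(\Delta)+\fB^\nu_p)$ is log canonical for every $p$. The divisor $\fB^\nu_p$ is Cartier, so it is reduced and shares no component with $\Diff(\Delta)$. Hence $\Diff(\Delta)$ is horizontal. It equals $D$ on the generic fiber, so it equals $\fD$. Now apply (K2).

(2) We first check, for arbitrary weights, that $\fB$ contains no toric stratum of codimension two lying in $\fX_p$. A stratum $X_\ell\cap X_{\ell'}$ is already a log canonical center of $(\fX,\fX_p)$. At the generic point of a stratum $X_\ell\cap\Delta_i$, the variety $\fX$ is smooth. If $\fB$ passed through this point, the boundary would have multiplicity at least $2+a_i>2$. The same applies to $\Delta_i'$. In each case, containment contradicts Proposition~\ref{lc}. So every component of $\fB_p$ meets the open torus of some $X_\ell$, and $\fB_p$ is supported on $\bigcup_\ell B_\ell$.

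By Proposition~\ref{lc}, the pair $(\fX,\fB+\Delta)$ has no log canonical center inside a fiber. If all weights are smaller than $1$, its generic fiber is plt. Then the pair itself is plt, and $\fB$ is normal \cite[Proposition~5.51]{KM98}. Its fibers are reduced by (1).

(3) On the open torus of $X_\ell$, each $x_i$ is a unit times an even power of $t$. Hence $\pi$ is unramified at the generic points of all fibers, and \eqref{hurwitz} extends over $C$. Ampleness and log canonicity are preserved under this finite pullback \cite[Proposition~5.20]{KM98}, so (K2) applies again. \qed

\section{Structure of the KSBA compactification}\label{study}

\subsection{The isomorphism with the toric variety}

Define
\[
\Psi(h)=(n+1)\int_P\check h+\sum_{i=1}^n\Big((1-a_i)\int_{F_i}\check h+(1-b_i)\int_{F_i'}\check h\Big),
\]
where we use the Lebesgue measures on $P$ and on its facets. The next computation is of the same type as the height formulas for toric varieties and their hypersurfaces in \cite{BPS14,Gua18}. For kappa classes of stable toric pairs, see \cite{Han26}.

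\begin{proposition}\label{degree}
In the setting of \S\ref{curves}, we have $(K_{\fB^\nu/C}+\fD)^n=-n!\sum_p\Psi(h_p)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{replacement} and \eqref{divf}, the left side equals
\[
A^n\cdot\fB=A^{n+1}+\sum_i\big((1-a_i)A^n\cdot\Delta_i+(1-b_i)A^n\cdot\Delta_i'\big).
\]
For large divisible $k$, the higher direct images of $\mathcal O(kA)$ vanish, and its direct image is the degree $k$ part of the algebra defining $\fX$. Riemann--Roch on $C$ gives
\[
\chi(\fX,kA)=-k^{n+1}\sum_p\int_P\check h_p+O(k^n).
\]
Hence $A^{n+1}=-(n+1)!\sum_p\int_P\check h_p$. The divisor $\Delta_i$ is given by the same $\Proj$ construction, with $F_i$ in place of $P$. So $A^n\cdot\Delta_i=-n!\sum_p\int_{F_i}\check h_p$, and similarly for $\Delta_i'$.
\end{proof}

\begin{theorem}\label{toric}
For every rational box $P\subseteq Q$, the identity of $\bU$ extends to an isomorphism $\bZ_P\cong\Nb_P$. For every $0<\epsilon\leq1$, the identity of $\bU/G$ extends to an isomorphism $\bZ_{P_\epsilon}/G\cong\Mb_{n,\epsilon}$.
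\end{theorem}

\begin{proof}
All summands of $\Psi$ are concave, rational, and linear on the cones of $\cF_P$. The domains of linearity of the first summand are exactly the maximal cones of $\cF_P$. So $n!\Psi$ is the support function of a rational polytope with normal fan $\cF_P$, and it defines an ample $\QQ$-line bundle $\mathcal L$ on $\bZ_P$.

By \eqref{pullback}, (K3), and Proposition~\ref{degree}, the bundles $\mathcal L$ and $\kappa$ have the same degree on every curve whose generic point maps to $\bU$. The base change made in \S\ref{curves} is harmless, since it multiplies both degrees by the same number. Lemma~\ref{rigidity} gives the first isomorphism.

For $P=P_\epsilon$, the function $\Psi$ is $G$-invariant. So $\mathcal L$ descends to an ample $\QQ$-line bundle on $\bZ_P/G$. Every curve in $\bU/G$ lifts to $\bU$ after a finite cover. By Theorem~\ref{replacement}(3), the CM line bundle of $\Mb_{n,\epsilon}$ has the same degree as $2^{n-1}\mathcal L$ on these curves. We conclude again by Lemma~\ref{rigidity}.
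\end{proof}

Lowering the weights shrinks the box. So in this example the reduction morphisms of \cite{ABIP23} are the toric morphisms $\bZ_P\to\bZ_{P'}$ for $P'\subseteq P$.

\subsection{Comparison with the secondary polytope}

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$.

\begin{lemma}\label{meets}
Let $W\subseteq V$ have at least $n+2$ elements and affinely span $\RR^n$. Then $\conv(W)$ meets $[\frac1{n-1},\frac{n-2}{n-1}]^n$.
\end{lemma}

\begin{proof}
Call a subset of $V$ \emph{mixed} if no coordinate is constant on it. The set $W$ is mixed. If it has a mixed subset with at most $n-1$ elements, then the barycenter of that subset is the required point.

Suppose that it has none, and let $W'\subseteq W$ be a minimal mixed subset. Then $|W'|\geq n\geq3$. By minimality, each $w\in W'$ has a coordinate in which it differs from all other elements of $W'$. Since $|W'|\geq3$, different elements give different coordinates. So $|W'|=n$, and after a symmetry of $Q$ we have $W'=\{e_1,\dots,e_n\}$.

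Since $|W|\geq n+2$, some $w\in W$ has at least two nonzero coordinates. If $w\neq(1,\dots,1)$, then $\{w\}\cup\{e_i\mid w_i=0\}$ is mixed and has at most $n-1$ elements, which we excluded. So $w=(1,\dots,1)$. The segment from $w$ to the barycenter of $W'$ then contains $o$.
\end{proof}

\begin{theorem}\label{threshold}
The morphism $\bZ_Q/G\to\Mb_{n,\epsilon}$ is an isomorphism if and only if $\epsilon>\frac{n-3}{n-1}$.
\end{theorem}

\begin{proof}
A proper refinement of fans gives a morphism that is not finite. So we must decide when $\cF_Q=\cF_{P_\epsilon}$. By Lemma~\ref{walls}, this holds exactly when every regular subdivision that is not a triangulation has a nonsimplicial maximal cell meeting the interior of $P_\epsilon$. Write $P_\epsilon=[\tau,1-\tau]^n$. The inequality in the statement is equivalent to $\tau<\frac1{n-1}$, and in this case the condition holds by Lemma~\ref{meets}.

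Now let $\tau\geq\frac1{n-1}$, and consider
\[
E=\conv(0,e_1,\dots,e_n,e_1+e_2)=\{y\geq0\mid\max(y_1,y_2)+y_3+\dots+y_n\leq1\}.
\]
This polytope does not meet the interior of $P_\epsilon$. Let $h$ vanish on the vertices of $E$ and take general positive values on the rest of $V$. Then $E$ is a nonsimplicial maximal cell of $\cP_h$. We show that it is the only one.

The vertices of a nonsimplicial cell satisfy an affine relation, and the values of $h$ satisfy the same relation. By generality, this relation involves only vertices of $E$. So the cell contains the square $\conv(0,e_1,e_2,e_1+e_2)$. But $E$ contains a neighborhood in $Q$ of the center of this square, so no other maximal cell contains it.
\end{proof}

\subsection{The boundary}

Let $\delta_m\in\RR^V$ be the indicator function of $m$. It is the cocharacter along which $c_m$ tends to zero.

\begin{theorem}\label{boundary}
Let $0<\epsilon\leq1-\frac2n$. The boundary of $\Mb_{n,\epsilon}$ has the following irreducible components.
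\begin{enumerate}
\item One divisor for each $G$-orbit of rays of $\cF_{P_\epsilon}$ that are not spanned by a $\delta_m$.
\item For each $1\leq k\leq n/2$, one component of dimension $2^k+2^{n-k}-n-2$. At its general point, $B\subseteq(\PP^1)^n$ is given by $f'(x_1,\dots,x_k)f''(x_{k+1},\dots,x_n)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work on $\bZ_P$ with $P=P_\epsilon$. The boundary is closed, because stable pairs are reduced. Every point $z\in\bZ_P$ is the image of a point $p$ on a curve as in \S\ref{curves}. It lies in the orbit of the cone whose relative interior contains $h=h_p$. Each $B_\ell$ is nonempty. So by Theorem~\ref{replacement}(2), the point $z$ is in the boundary whenever $\check h|_P$ is not affine.

The map $h\mapsto\check h|_P$ is linear on each cone, and a sum of convex functions is affine only if every summand is. Hence the locus where $\check h|_P$ is not affine is the union of the toric divisors whose rays have this property.

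Suppose that $\check h|_P$ is affine. After subtracting an affine function, we may assume that it is zero. Then $h\geq0$, and its zero set $W$ satisfies $P\subseteq\conv(W)$. Let $\sigma_W$ be the cone spanned by the $\delta_m$ with $m\notin W$. Every element of $\sigma_W$ has envelope zero on $P$, so $\sigma_W$ lies in one cone of $\cF_P$. Also, $h$ is in the relative interior of $\sigma_W$. Therefore, if $h$ spans a ray of $\cF_P$, that ray is spanned by some $\delta_m$. Conversely, $\check\delta_0=\max(0,1-\sum y_i)$ vanishes on $P$, because $n\frac{1-\epsilon}2\geq1$. By symmetry, the same holds for all $\delta_m$. This accounts for (1).

It remains to treat the points where $\check h|_P$ is affine. There the limit is a hypersurface $f_\ell=0$ in $(\PP^1)^n$. Since each $\sigma_W$ lies in a cone of $\cF_P$, the map $\Gm^V\to\bT$ extends to a morphism to $\bZ_P$ on the set of polynomials whose Newton polytope contains $P$. This morphism sends $f_\ell$ to $z$.

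A multilinear polynomial is reducible exactly when it is a product of polynomials in disjoint sets of variables. Such a product is a limit of products with all coefficients nonzero. For a splitting into $k$ and $n-k$ variables, the latter form a subtorus of $\bT$ of dimension
\[
(2^k-k-1)+(2^{n-k}-(n-k)-1).
\]
General factors are irreducible, so none of these subtori contains another. Up to $G$ they are indexed by $1\leq k\leq n/2$, which gives (2).
\end{proof}

\section{The Hodge bundle and the Baily--Borel compactification}\label{bailyborel}

\subsection{The GIT quotient}

Call $\epsilon$ \emph{small} if every polytope with vertices in $V$ that meets $P_\epsilon$ contains $o$. This holds for $\epsilon\ll1$.

Let $\epsilon$ be small, and let $y\in P_\epsilon$ be rational. The variety $\bZ_y$ is the GIT quotient of $\mathbb A^V$ by $\Gm^{n+1}$ for the character $(1,y)$; see \cite{KSZ91} or \cite[Chapter~14]{CLS11}. For every $m$, the point $y$ is interior to $\conv(V\setminus\{m\})$. So all points with at most one vanishing coordinate are stable, and they have trivial stabilizer. It follows that the toric divisors of $\bZ_y$ are exactly the $2^n$ divisors $H_m=\{c_m=0\}$. Moreover,
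\begin{equation}\label{classgroup}
\Cl(\bZ_y)_\QQ=\QQ^{n+1},\qquad[H_m]=(1,m),\qquad(1,y)\text{ is ample}.
\end{equation}
Put $\bY=\bZ_o$ and $\lambda=(1,o)$. The class $\lambda$ is $G$-invariant, so it descends to $\bY/G$. A \emph{small modification} is a proper birational morphism from a normal variety that contracts no divisor.

\begin{theorem}\label{hodge}
Let $\epsilon$ be small.
\begin{enumerate}
\item The projective small modifications of $\bY$ are the varieties $\bZ_y$ with $y\in P_\epsilon$ rational. The normalized main component of their fiber product is $\bZ_{P_\epsilon}$. In particular, there is a birational morphism $\Mb_{n,\epsilon}\to\bY/G$.
\item For every family $\fS\to C$ as in Theorem~\ref{replacement}, the divisor $K_{\fS/C}$ is $\QQ$-linearly equivalent to the pullback of $\lambda$ under $\fS\to C\to\bY$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Every cell containing $y$ contains $o$. So $\cF_y$ refines $\cF_o$ by Lemma~\ref{walls}. Both fans have the same rays, so $\bZ_y\to\bY$ is small.

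Conversely, let $\bY'\to\bY$ be a projective small modification. An ample class on $\bY'$ stays ample when we add a large multiple of $\lambda$. It is then proportional to $(1,y)$ for some $y\in P_\epsilon$. The varieties $\bY'$ and $\bZ_y$ agree in codimension one, so both are $\Proj$ of the section ring of this class. The statement about the fiber product is the definition of $\cF_{P_\epsilon}$.

(2) By \eqref{divf} and \eqref{valuation},
\begin{align*}
K_{\fX/C}+\fB+\tfrac12\partial&\sim_\QQ\tfrac12\sum_i(\Delta_i'-\Delta_i)-\sum_{p,\ell}\ell(0)X_\ell,\\
\tfrac12\dv(x_1\cdots x_n)&=\tfrac12\sum_i(\Delta_i-\Delta_i')+\sum_{p,\ell}(\ell(0)-\ell(o))X_\ell.
\end{align*}
Each $Q_\ell$ contains $o$, so $\ell(o)=\check h_p(o)$. Adding the two lines gives
\[
K_{\fX/C}+\fB+\tfrac12\partial\sim_\QQ-\sum_p\check h_p(o)\,\fX_p.
\]
By \eqref{pullback}, this is the pullback of $\lambda$. We have $0\leq\Diff(\frac12\partial)\leq\Diff(\Delta)=\fD$, so $\Diff(\frac12\partial)$ is horizontal. It is therefore half of the branch divisor of $\pi$. Restricting to $\fB^\nu$ and pulling back by $\pi$ proves (2).
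\end{proof}

\subsection{The case of surfaces}\label{surfaces}

From now on $n=3$. By Theorem~\ref{threshold}, the space $\Mb_{3,\epsilon}=\bZ_Q/G$ does not depend on $\epsilon$, and we denote it by $\Mb$. It is the compactification of \cite[Theorem~1.2]{Sch22}. When we speak of its boundary, we take $\epsilon$ small.

Let $L=\langle2\rangle^{\oplus2}\oplus\langle-1\rangle^{\oplus4}$. Let $\cD$ be a connected component of
\[
\{[z]\in\PP(L_\CC)\mid z^2=0,\ z\cdot\bar z>0\},
\]
and let $\Gamma$ be the group of automorphisms of $\cD$ induced by isometries of $L$. We use two known results.

\begin{enumerate}
\item[(P1)] Over $\bU$, the $\iota$-anti-invariant part of $H^2(\widetilde S,\ZZ)$ contains a local system of lattices isometric to $L(2)$, whose complexification contains $H^{2,0}(\widetilde S)$. This defines the period map $\bU/G\to\cD/\Gamma$ \cite{Oud}.
\item[(P2)] The period map extends to a birational morphism $\Mb\to\BB$. It sends the boundary of $\Mb$ to the boundary of $\BB$, which has dimension one \cite[Theorem~1.3 and \S7]{Sch22}.
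\end{enumerate}

We now give an equation for $\bY$. Let $v_1,\dots,v_4$ be the vertices of $Q$ with even coordinate sum, and let $v_i'$ be the vertex opposite to $v_i$. The only linear relation among the vectors $v_i-o$ is that their sum is zero. So the ring of invariants is generated by
\[
\alpha_i=c_{v_i}c_{v_i'},\qquad\beta_+=\prod_ic_{v_i},\qquad\beta_-=\prod_ic_{v_i'},
\]
and
\[
\bY=\{\beta_+\beta_-=\alpha_1\alpha_2\alpha_3\alpha_4\}\subseteq\PP(1,1,1,1,2,2).
\]
In $G\cong S_4\times S_2$, the first factor permutes the $\alpha_i$ and the second exchanges $\beta_\pm$. The $G$-invariants are freely generated by $\beta_++\beta_-$ and the elementary symmetric functions of the $\alpha_i$. So $\bY/G\cong\PP(1,2,2,3,4)$.

The complement $\bY\setminus\bU$ is the union of the eight divisors $H_m$ and of seven \emph{discriminants}. These are given by the six $2\times2$ determinants of the faces of $Q$ and by Cayley's hyperdeterminant
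\begin{equation}\label{cayley}
\sum_i\alpha_i^2-2\sum_{i<j}\alpha_i\alpha_j+4(\beta_++\beta_-).
\end{equation}

Oudompheng \cite{Oud} describes $\BB$ as a finite quotient of the GIT quotient of six lines in $\PP^2$. We need the following toric form of this description.

\begin{proposition}\label{bbthree}
The period map extends to an isomorphism $\bY/G\cong\BB$.
\end{proposition}

\begin{proof}
The divisors contracted by $\Mb\to\bY/G$ come from rays not spanned by a $\delta_m$. By Theorem~\ref{boundary} they lie in the boundary, so by (P2) they are also contracted in $\BB$. Hence the inverse of $\phi\colon\bY/G\dashrightarrow\BB$ contracts no divisor.

It follows that $\Cl(\BB)_\QQ$ is the quotient of $\Cl(\bY/G)_\QQ=\QQ$ by the classes of the divisors contracted by $\phi$. This quotient is nonzero, so $\phi$ contracts no divisor either. Thus $\phi$ is an isomorphism in codimension one between normal projective varieties whose class groups have rank one. It identifies the section rings of ample classes, so it is an isomorphism.
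\end{proof}

\section{The semitoric compactification}\label{looijenga}

\subsection{Compactifications defined by arrangements}

We recall what we need from \cite[\S\S3--7]{Loo03}. Let $\Gamma'\subseteq\Gamma$ have finite index. Let $\cH$ be a finite union of $\Gamma'$-orbits of rational hyperplanes in $L_\CC$ that meet $\cD$. For each rational isotropic line $I$, the members of $\cH$ containing $I$ cut the open positive cone in $(I^\perp/I)(\RR)$ into relatively open cones. This defines an admissible decomposition $\Sigma(\cH)$, which also has one ray for each rational isotropic plane $I$. Let $\bY^\cH$ be the associated normal compactification of $\cD/\Gamma'$.

For a cone or ray $\sigma$ attached to $I$, let $\cH^\sigma$ be the set of members of $\cH$ that contain $I$ and, if $I$ is a line, also contain $\sigma$. Put
\[
L_\sigma=I^\perp\cap\bigcap_{H\in\cH^\sigma}H.
\]
Let $\cD_\sigma$ and $\cD_I$ be the images of $\cD$ in $\PP(L_\CC/L_\sigma)$ and in $\PP(L_\CC/I^\perp)$. The fibers of $\cD_\sigma\to\cD_I$ are affine spaces of dimension $\dim I^\perp/L_\sigma$.

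\begin{enumerate}
\item[(L1)] The boundary of $\bY^\cH$ is a finite union of strata. Each stratum is the quotient of some $\cD_\sigma$ by a discrete group.
\item[(L2)] For $\cH'\subseteq\cH$ there is a morphism $\bY^\cH\to\bY^{\cH'}$, induced on the strata by the linear projections. The empty arrangement gives the Baily--Borel compactification.
\item[(L3)] The closure in $\bY^\cH$ of the divisor defined by $\cH$ is $\QQ$-Cartier. It meets the stratum of $\sigma$ in the image of the hyperplanes of $\cH^\sigma$.
\end{enumerate}

From now on $\cH=\{r^\perp\mid r\in L,\ r^2=-1\}$. Then $\Sigma=\Sigma(\cH)$ is the decomposition defined in \cite[\S8]{Sch22}. If $\Gamma'$ is normal in $\Gamma$, then $\ST$ is the quotient of $\bY^\cH$ by $\Gamma/\Gamma'$.

\subsection{Uniformization of the GIT quotient}

Let $\bY^\circ\subseteq\bY$ be the preimage of $\cD/\Gamma$ under the map $\bY\to\bY/G\cong\BB$.

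\begin{lemma}\label{lift}
The map $\cD\to\cD/\Gamma$ lifts to a map $\wp\colon\cD\to\bY^\circ$, which is unramified over $\bU$. There is a normal subgroup $\Gamma'\subseteq\Gamma$, with $\Gamma/\Gamma'\cong G$, such that $\wp$ induces a $G$-equivariant isomorphism $\overline{\cD/\Gamma'}^*\cong\bY$.
\end{lemma}

\begin{proof}
We first show that the local period maps from $\bU$ to $\cD$ are local isomorphisms. Both spaces have dimension four. By the local Torelli theorem for K3 surfaces, it suffices to show that the Kodaira--Spencer map of the family $\widetilde S$ is injective.

Suppose that a first-order deformation $\dot f$ is in its kernel. Then $\dot f(\xi^2)|_{\widetilde S}$ comes from a section of $T_{(\PP^1)^3}|_{\widetilde S}$. This section extends to $(\PP^1)^3$, because $H^1(\mathcal O(0,-2,-2))=0$. Averaging over the sign changes of the $\xi_i$, we may take it to be a linear combination of the fields $\xi_i\,\partial/\partial\xi_i$. So $\dot f$ is tangent to the $\Gm^4$-orbit of $f$, as required.

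Next we find the ramification divisors of $\bY\to\bY/G$. The projection $\bY\dashrightarrow\PP^3$ given by the $\alpha_i$ is defined away from two points and has one-dimensional fibers. If $g\neq1$ fixes a divisor pointwise, then its image in $S_4$ fixes a surface in $\PP^3$ pointwise. So this image is a transposition or the identity, and the divisor is $\{\alpha_i=\alpha_j\}$ or $\{\beta_+=\beta_-\}$. These divisors are irreducible, and they differ from the $H_m$ and from the discriminants. Hence they meet $\bU$.

By the first step, the Galois covers $\bY^\circ\to\cD/\Gamma$ and $\cD\to\cD/\Gamma$ have the same ramification index over each branch divisor of the first cover. So the normalization of their fiber product is a finite cover of $\cD$ that is unramified in codimension one. By purity of the branch locus it is unramified. It is trivial because $\cD$ is simply connected, and a section gives $\wp$.

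The group $G$ permutes the lifts simply transitively. So $\wp\circ\gamma=\rho(\gamma)\circ\wp$ for a homomorphism $\rho\colon\Gamma\to G$. Let $\Gamma'=\ker\rho$. The map $\cD/\Gamma'\to\bY^\circ$ is finite, hence surjective. Over $\cD/\Gamma$, its source has degree $|\rho(\Gamma)|$ and its target has degree $|G|$. So $\rho$ is surjective, and the map has degree one. Then $\overline{\cD/\Gamma'}^*$ and $\bY$ are the normalizations of $\BB$ in the same cover, and they are isomorphic. Finally, over $\bU$ the map $\wp$ is locally inverse to a local period map, up to an element of $G$.
\end{proof}

\begin{lemma}\label{heegner}
The preimage $\wp^{-1}(\bigcup_mH_m)$ is the union of the hyperplanes of $\cH$.
\end{lemma}

\begin{proof}
A K3 surface with an involution has no anti-invariant $(-2)$-class of type $(1,1)$. Indeed, such a class or its negative is effective, and then both would be. By (P1), the image $\wp(\bigcup\cH)$ is therefore disjoint from $\bU$.

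At a general point of a discriminant, either $B$ or one of the curves $D_i,D_i'$ has a node. Then $\widetilde S$ has only nodes, and $\iota$ still acts freely. Take a simultaneous resolution of the surfaces $S$ along a curve through this point. The same argument, applied to the K3 covers, shows that the point is not in $\wp(\bigcup\cH)$.

So the nonempty divisor $\wp(\bigcup\cH)$ is contained in $\bigcup_mH_m$. Since $\cH$ is $\Gamma$-invariant and $G$ permutes the $H_m$ transitively, the lemma follows.
\end{proof}

We obtain a partition $\cH=\bigsqcup_{m\in V}\cH_m$ into eight $\Gamma'$-invariant arrangements, with $\wp^{-1}(H_m)=\bigcup\cH_m$.

\begin{lemma}\label{disjoint}
If $r,r'$ are $(-1)$-vectors whose hyperplanes both belong to $\cH_m$, then $r\cdot r'\neq0$.
\end{lemma}

\begin{proof}
Suppose that $r\cdot r'=0$, and let $z$ be a very general point of $\cD\cap r^\perp\cap r'^\perp$. The only members of $\cH$ through $z$ are $r^\perp$ and $r'^\perp$. So $\wp(z)$ lies in the open orbit of $H_m$.

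An isometry fixing $z$ acts as $\pm1$ on $\langle r,r'\rangle^\perp$. Hence the stabilizer $\Gamma_z$ is $O(\ZZ r\oplus\ZZ r')$, of order $8$. In suitable local coordinates $(u,v,w_1,w_2)$, it acts by signed permutations of $u$ and $v$, and the two hyperplanes are given by $uv=0$.

The image under $\rho$ of the reflection in $r$ or $r'$ fixes $H_m$ pointwise. It is trivial, because $H_m$ is not a ramification divisor of $\bY\to\bY/G$. So $\Gamma'_z$ is either the group of sign changes or all of $\Gamma_z$.

In the first case, $u^2$ and $v^2$ are part of a coordinate system on $\bY$, and $H_m$ has two branches at $\wp(z)$. This is impossible, because toric divisors are normal.

In the second case, $s=u^2+v^2$ and $q=u^2v^2$ are part of a coordinate system. We have $H_m=\{q=0\}$, and $\wp$ is branched along $s^2=4q$. By Lemma~\ref{lift}, this branch lies in a discriminant. The equation of that discriminant, restricted to $H_m$, is then divisible by $s^2$.

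We may assume that $m=(0,0,0)$. After setting $c_{000}=0$, three of the face determinants become monomials. The other three, and also \eqref{cayley}, have degree one in $c_{111}$, with a monomial as leading coefficient. Near the open orbit of $H_m$, the GIT quotient map is a principal bundle. So each discriminant cuts out a smooth or empty subscheme of this orbit, which is a contradiction.
\end{proof}

\subsection{Eight small modifications}

For a sufficiently small rational number $\eta>0$, put $y_m=(1-\eta)o+\eta m$. In the next proof we regard Looijenga's construction as a $\QQ$-factorialization, as in \cite[\S7]{LO}.

\begin{proposition}\label{small}
There is an isomorphism $\bY^{\cH_m}\cong\bZ_{y_m}$ over $\bY$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a cone or ray of $\Sigma(\cH_m)$ attached to $I$. The $(-1)$-vectors defining the members of $\cH_m^\sigma$ map into a negative definite sublattice of $I^\perp/I$. In such a lattice, two $(-1)$-vectors are either orthogonal or equal up to sign. Lemma~\ref{disjoint} excludes the first possibility, so $\dim I^\perp/L_\sigma\leq1$. By (L1) and (L2), the fibers of $\bY^{\cH_m}\to\bY$ have dimension at most one. The boundary of $\bY^{\cH_m}$ thus has dimension at most two, and the modification is small.

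By (L3), the strict transform of $H_m$ is $\QQ$-Cartier. Every contracted curve is the closure of the image of an affine line, which is a fiber of some $\cD_\sigma\to\cD_I$. The set $\cH_m^\sigma$ is then nonempty and countable, and each of its members meets this line in exactly one point. By (L3), the strict transform of $H_m$ meets the curve and does not contain it. So it is relatively ample.

Consequently $(1-\eta)\lambda+\eta H_m=(1,y_m)$ is ample on $\bY^{\cH_m}$. By \eqref{classgroup}, it is also ample on $\bZ_{y_m}$. These two varieties agree in codimension one, so they are isomorphic.
\end{proof}

\begin{lemma}\label{eight}
The common refinement of the eight fans $\cF_{y_m}$ is the secondary fan $\cF_Q$.
\end{lemma}

\begin{proof}
Suppose that $\cP_h$ has a nonsimplicial maximal cell $E$. By Lemma~\ref{walls}, it suffices to find $m$ such that the smallest cell containing $y_m$ is not a simplex.

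The cell $E$ has at least five vertices. So it contains two opposite vertices $v,v'$, and hence it contains $o$. Let $F$ be the smallest face of $E$ containing $o$. If $F$ is not a simplex, take for $m$ any vertex of $F$.

Otherwise $F$ is the edge $[v,v']$. Projection along this edge sends the other six vertices of $Q$ to six distinct rays in the plane. The image of $E$ spans a pointed cone, and $E$ has at least three vertices besides $v$ and $v'$. So one of them, say $m$, projects into the interior of this cone. No proper face of $E$ contains both $F$ and $m$. Therefore $y_m$ is interior to $E$.
\end{proof}

\begin{theorem}\label{semitoric}
There is a $G$-equivariant isomorphism $\bY^\cH\cong\bZ_Q$ over $\bY$. Consequently, the period map extends to an isomorphism $\Mb\cong\ST$.
\end{theorem}

\begin{proof}
By (L2) and Proposition~\ref{small}, we have a morphism
\[
\Phi\colon\bY^\cH\longrightarrow\prod_m\bY^{\cH_m}=\prod_m\bZ_{y_m},
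\]
which is birational onto its image. Let $\sigma\in\Sigma$ be attached to $I$, and let $\sigma_m\in\Sigma(\cH_m)$ be the member containing it. Then $\cH^\sigma=\bigsqcup_m\cH_m^{\sigma_m}$, so $L_\sigma=\bigcap_mL_{\sigma_m}$. It follows that $\cD_\sigma\to\prod_m\cD_{\sigma_m}$ is injective on each fiber over $\cD_I$, and hence injective.

By (L1), the fibers of $\Phi$ are therefore countable. They are also compact analytic sets, so they are finite. Thus $\bY^\cH$ is the normalization of the closure of the diagonal torus $\bT$ in $\prod_m\bZ_{y_m}$. This is the toric variety of the common refinement of the fans $\cF_{y_m}$, which is $\bZ_Q$ by Lemma~\ref{eight}.

The isomorphism is the identity on $\bT$, so it is $G$-equivariant. Taking quotients by $G=\Gamma/\Gamma'$ gives $\ST\cong\bZ_Q/G=\Mb$.
\end{proof}

\end{document}
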